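\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Not everyone gets to meet:\\ sorting posets with forbidden comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{width} of a partial order is the size of its largest antichain. In \emph{generalised poset sorting} one has to recover a hidden partial order of width~$k$ on $n$ elements, comparing only pairs that are edges of a given query graph. On the complete graph, $\tilde\Theta(nk)$ queries are necessary and sufficient.

Jiang, Wang, Zhang and Zhang~\cite{JWZZ} asked which other query graphs admit $\tilde O(nk)$ queries. For random query graphs they obtained $\tilde O(nk^2)$, and they left arbitrary query graphs open.

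We settle the random case: the query complexity is $\tilde\Theta(nk)$ for every edge probability $p\ge 100/n$ and every $k\ge4$. On arbitrary query graphs we reach the near-optimal bound $\tilde O(n)$ for width two, and $\tilde O(k^3n^{4/3})$ for general width. Our random sampling resembles the template-graph technique that Lachish, Reidl and Trehan~\cite{LRT} developed for kings in tournaments.
\end{abstract}

\section{Introduction and Related Work}\label{sec:intro}

Two classical complications of sorting are that some elements may be incomparable and that some comparisons may be forbidden. The first leads to \emph{poset sorting}, introduced by Faigle and Tur\'an~\cite{FT}. Daskalakis et al.~\cite{DKMRV} showed that it takes $\Theta(nk+n\log n)$ queries for posets of width~$k$.

The second leads to \emph{generalised sorting}, where the order is total but only the edges of a query graph may be compared. Huang, Kannan and Khanna~\cite{HKK} sorted every query graph with $\tilde O(n^{3/2})$ queries.\footnote{A tilde suppresses factors polylogarithmic in $n$.} Kuszmaul and Narayanan~\cite{KN} improved this for sparse graphs and solved the problem on random graphs. The worst case was resolved this year. Behnezhad and Ferrante~\cite{BF} obtained $\tilde O(n^{4/3})$ queries, Khanna, Putterman and Song~\cite{KPS} obtained $O(n\log^4n)$, and $O(n\log n)$ is now known to suffice~\cite{DM,Poly}.

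Much less is known when both complications occur together. Jiang, Wang, Zhang and Zhang~\cite{JWZZ} introduced this problem as \emph{generalised poset sorting} and asked which families of query graphs admit $\tilde O(nk)$ queries. They studied two families, proving $\tilde O(nk)$ for complete bipartite graphs and $\tilde O(nk^2)$ for Erd\H{o}s--R\'enyi graphs. On arbitrary graphs they obtained $\tilde O(nk+n^{3/2})$, but only under the promise that every edge joins comparable elements. As they point out, without this promise a vital edge can hide among many incomparable ones. We know of no published subquadratic bound without it.

\medskip\noindent\textbf{Our Results}

\noindent We prove the following bounds for randomised algorithms.
\begin{enumerate}[(i)]
\item On Erd\H{o}s--R\'enyi query graphs, $O(nk\log^3n)$ queries suffice for every edge probability~$p$ (Theorem~\ref{thm:random}). For $p\ge100/n$ and $k\ge4$, $\Omega(nk)$ queries are necessary (Theorem~\ref{thm:lower}).
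\item On every query graph, $\tilde O(n)$ queries suffice for width two (Theorem~\ref{thm:two}).
\item On every query graph, $\tilde O(k^3n^{4/3})$ queries suffice for width $k$ (Theorem~\ref{thm:general}).
\end{enumerate}
The first two results are tight up to logarithmic factors. The third falls short of $\tilde O(nk)$, and that bound remains open for arbitrary graphs. The algorithm for (i) runs in polynomial time; for (ii) and (iii) we only bound the number of queries.

\medskip\noindent\textbf{Technical Overview}

\noindent To find an approximate king in a tournament, Lachish, Reidl and Trehan~\cite{LRT} fix a sparse random \emph{template-graph} in advance and group vertices into \emph{tiles}. A tile is too large for the template to miss, so the few queried edges carry information about most pairs. Our random samples play a similar role. We borrow these terms, and we follow the authors in calling the algorithm the \emph{seeker}.

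For random query graphs we use a nested family of templates, one for each tile size. As in~\cite{KN}, the seeker removes minimal elements one by one and keeps the others in levels. Estimating a level from the number of sampled edges is unreliable in a poset, because up to $k$ edges entering a vertex are not random. We therefore let a vertex rise only when a whole tile is \emph{known} to lie below it. The template then passes this certificate on to every vertex above.

For arbitrary query graphs we first use templates to predict all but a few answers. The candidates for a wrong prediction are repeatedly halved with the help of a few pivots, in the spirit of Kleitman and Winston~\cite{KW}. Predictions also underlie the algorithm of~\cite{KPS} for total orders, and we claim nothing new for $k=1$. Next we check the edges predicted to be comparable by adapting the procedure of Lu, Ren, Sun and Zhang~\cite{LRSZ}, which Jiang et al.~\cite{JWZZ} carried over to posets. The new work concerns edges wrongly predicted to be incomparable. We show how to walk, at linear cost, to a place where many of them have accumulated. There we collect them with a weighted-majority rule~\cite{LW}.

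Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:template} constructs the templates. Sections~\ref{sec:random} and~\ref{sec:general} treat random and arbitrary query graphs respectively, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P=(V,<)$ is a poset on $V=[n]$ of width at most~$k$. It is fixed before any random choice is made. We assume that $n$ is large and set $\ell=\lceil\log_2n\rceil+1$. By Dilworth's theorem, $V$ splits into chains $C_1,\dots,C_k$. We fix such a partition for the analysis.

A pair $u<v$ is a \emph{cover} if no element lies strictly between $u$ and~$v$. Each element is covered by at most one element of each chain, so there are at most $nk$ covers. A \emph{query graph} is an undirected graph $G$ on $V$ that contains all covers. In the \emph{random query graph}, every other pair is an edge independently with probability~$p>0$. An \emph{arc} is an ordered pair $(u,v)$ with $uv\in E(G)$ and $u<v$. Thus $P$ is the transitive closure of the arcs.

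The seeker knows $G$ and $k$, and also $p$ in the random case. A query on an edge $uv$ reveals whether $u<v$, $v<u$, or the two are incomparable. The seeker must output~$P$. The following facts are standard; part (b) also appears in~\cite{JWZZ}.

\begin{lemma}\label{lem:finish}
\textup{(a)} Given a partition of $P$ into $K$ sorted chains, $nK\ell$ queries determine $P$. \textup{(b)} Given a linear extension of $P$, $nk\ell$ queries determine~$P$.
\end{lemma}
\begin{proof}
Among the neighbours of a vertex $v$ in a sorted chain, those below $v$ form an initial segment. Binary search finds it with $\ell$ queries, which proves (a). For (b), insert the vertices in the given order. Those already inserted form a down-set whose order is known by induction. Split it into $k$ chains and search each of them.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $n^{4nk}$ posets of width at most $k$ on $V$.
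\end{lemma}
\begin{proof}
There are at most $n!\,k^n\le n^{2n}$ partitions into $k$ sorted chains. It remains to state, for each element and each chain, how many members of the chain lie below the element. This gives at most $(n+1)^{nk}\le n^{2nk}$ options.
\end{proof}

We use the Chernoff bounds in the following form. If $X$ is a sum of independent indicators with mean $\mu\le\mu'$, then $\Pr[X\le\mu/2]\le e^{-\mu/8}$ and $\Pr[X\ge2\mu']\le e^{-\mu'/3}$.

\section{Constructing the template-graphs}\label{sec:template}

In this section and the next, $G$ is the random query graph. Put
\[
s_j=2^j\lceil16\ln n/p\rceil\qquad\text{and}\qquad q_j=2^{-j}p ,
\]
so that $16\ln n\le q_js_j\le16\ln n+1$. Let $J<\ell$ be the least index with $s_J\ge n$.

\begin{definition}[Templates]
Let $G_0=G$. For $1\le j\le J$, the seeker obtains $G_j$ by keeping each edge of $G_{j-1}$ independently with probability $1/2$.
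\end{definition}

Different pairs behave independently. Every pair belongs to $G_j$ with probability at least $q_j$, with equality unless it is a cover. We first show that $G_j$ orders each chain up to $s_j$ exceptions per vertex. Estimates of this kind are familiar from random graph orders~\cite{BB}.

\begin{lemma}\label{lem:reach}
With probability at least $1-n^{-4}$, the following holds for all $i$, $j$ and $v\in C_i$. Fewer than $s_j$ elements $u<v$ of $C_i$ have no increasing path to $v$ in $G_j[C_i]$.
\end{lemma}
\begin{proof}
Extra edges only help, so assume that each pair is present with probability exactly $q=q_j<1$. Walk down the chain from $v$, and call an element \emph{reached} if it is $v$ or has an edge to an element reached earlier. When $r$ elements have been reached, the next one is missed with probability $(1-q)^r$. So the number of missed elements is dominated by $X=X_1+\dots+X_n$, where the $X_r$ are independent and
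\[
\Pr[X_r=x]=(1-q)^{rx}a(r),\qquad a(r):=1-(1-q)^r .
\]
The function $a$ is concave and $a(0)=0$. Hence
\[
\E\,(1-q)^{-X/2}=\prod_{r=1}^n\frac{a(r)}{a(r-1/2)}\le\prod_{r=1}^n\frac{r}{r-1/2}\le2\prod_{r=2}^n\frac r{r-1}=2n .
\]
Markov's inequality gives $\Pr[X\ge s_j]\le2ne^{-qs_j/2}\le2n^{-7}$. A union bound over $v$ and $j$ completes the proof.
\end{proof}

\section{The seeker strategy for random query graphs}\label{sec:random}

By Lemma~\ref{lem:finish}(b), it is enough to find a linear extension. The seeker keeps a set $R$ of remaining vertices, initially $V$. In this section, $\prec$ denotes the transitive closure of the arcs revealed so far between vertices of~$R$.

\begin{definition}[Level, tile]
Let $R_0=R$, and let $R_{j+1}$ consist of the vertices $v\in R$ for which at least $s_j$ vertices $u\in R_j$ satisfy $u\prec v$. The \emph{level} $\lambda(v)$ is the largest $j$ with $v\in R_j$. A \emph{$j$-tile} is a set of $s_j$ vertices of level exactly~$j$.
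\end{definition}

By induction, $R_0\supseteq R_1\supseteq\dots\supseteq R_{J+1}=\emptyset$. Moreover, $u\prec v$ implies $\lambda(u)\le\lambda(v)$.

\begin{observation}\label{obs:tile}
If $\lambda(u)>j$, then some $j$-tile lies entirely below $u$.
\end{observation}
\begin{proof}
Take a $\prec$-minimal $u'\in R_{j+1}$ with $u'\preceq u$. At least $s_j$ vertices of $R_j$ precede $u'$, and by minimality none of them is in $R_{j+1}$.
\end{proof}

An unqueried edge of $G_j$ is \emph{$j$-eligible} if both of its ends are in $R$ and have level at most~$j$. The seeker repeats the following until $R$ is empty, recomputing the levels after every step.
\begin{enumerate}[(i)]
\item If there is an eligible edge, take the largest $j$ for which a $j$-eligible edge exists and query the lexicographically first one.
\item Otherwise, remove the $\prec$-minimal vertex of $R$ with the smallest number.
\end{enumerate}

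We analyse the \emph{ideal run}, in which step (ii) removes the $<$-minimal vertex with the smallest number instead. Its order of removal depends only on $P$, and $R$ is always an up-set. We will see that the two runs coincide with high probability.

\begin{lemma}\label{lem:hit}
With probability at least $1-n^{-4}$, the following holds throughout the ideal run. If $u<v$ are in $R$ and $\lambda(u)>j$, then $v$ has a $G_j$-neighbour $y<v$ in $R$ with $\lambda(y)=j$.
\end{lemma}
\begin{proof}
Fix $v$ and let $B=\{y:y<v\}$. The \emph{state of $B$} consists of $R\cap B$ and the answers received inside $B$. Since $B$ is a down-set, this state determines the levels in $B$ and the eligible edges inside~$B$. Whenever the run queries an edge inside $B$, that edge has the highest priority among the eligible edges inside $B$. A vertex is removed only when there is no such edge, and the order of removal is fixed. Hence the sequence of states of $B$ is determined by the restrictions of $G_0,\dots,G_J$ to $B$. It has at most $n^2$ terms.

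Condition on these restrictions. For each state, each $j$, and each $u\in R\cap B$ with $\lambda(u)>j$, fix a $j$-tile below $u$. The pairs between $v$ and $B$ are independent of the conditioning. So $v$ has no $G_j$-edge to this tile with probability at most $e^{-q_js_j}\le n^{-16}$. There are at most $n^5$ choices of $v$, the state, $u$ and~$j$.
\end{proof}

In the next two lemmas we consider the ideal run and assume the conclusions of Lemmas~\ref{lem:reach} and~\ref{lem:hit}.

\begin{lemma}\label{lem:correct}
When no edge is eligible, the $\prec$-minimal and the $<$-minimal vertices of $R$ are the same.
\end{lemma}
\begin{proof}
A $<$-minimal vertex is clearly $\prec$-minimal. Suppose that $v$ is $\prec$-minimal but not $<$-minimal. Then $\lambda(v)=0$. We claim that $v$ has a neighbour $y<v$ in $R$ of level~$0$. If some vertex of $R$ below $v$ has positive level, this follows from Lemma~\ref{lem:hit}. Otherwise, let $y$ be maximal among the vertices of $R$ below $v$. As $R$ is an up-set, $y<v$ is a cover and hence an edge.

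The edge $yv$ is not $0$-eligible, so it has been queried. Thus $y\prec v$, a contradiction.
\end{proof}

The \emph{position} of $v\in R\cap C_i$ is the number of vertices of $R\cap C_i$ below $v$. Positions never increase.

\begin{lemma}\label{lem:position}
When no edge is $j$-eligible, every $v\in R$ with $\lambda(v)<j$ has position less than $2js_j$.
\end{lemma}
\begin{proof}
Suppose that some $u<v$ in $R$ has level above $j$. Lemma~\ref{lem:hit} gives a $G_j$-edge $yv$ with $y<v$ and $\lambda(y)=j$. This edge must have been queried, so $\lambda(v)\ge j$, a contradiction.

Let $Y$ consist of $v$ and the remaining vertices below it in its chain. They all have level at most $j$, so every edge of $G_j[Y]$ has been queried. We show by induction on $h\le j$ that every $y\in Y$ of position at least $2hs_j$ belongs to $R_h$. This is trivial for $h=0$. Let $h<j$ and let $y$ have position at least $2(h+1)s_j$. At least $2s_j$ vertices of $Y$ below $y$ have position at least $2hs_j$, and so belong to $R_h$. By Lemma~\ref{lem:reach}, at least $s_j\ge s_h$ of them have an increasing path to $y$ in $G_j[Y]$. Hence $y\in R_{h+1}$.

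Since $v\notin R_j$, the case $h=j$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:random}
For every $p>0$ and every poset of width at most $k$, the seeker sorts the poset on the random query graph with $O(nk\log^3n)$ queries, with probability at least $1-1/n$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:correct}, the actual run equals the ideal run and produces a linear extension. Lemma~\ref{lem:finish}(b) then recovers $P$.

Suppose that an edge is queried as a $j$-eligible edge. If $j<J$, then no edge is $(j+1)$-eligible at that moment. By Lemma~\ref{lem:position}, both ends have position less than $2(j+1)s_{j+1}\le4\ell s_j$. For $j=J$ the same bound holds because $s_J\ge n$.

Let $Q_j$ be the set of pairs such that, just before the first of the two vertices is removed, the other has position less than $4\ell s_j$. The queried edge lies in $Q_j\cap E(G_j)$. The set $Q_j$ is not random, and $|Q_j|\le4\ell s_jnk$. So the number of non-covers in $Q_j\cap E(G_j)$ has mean $O(nk\log^2n)$. By the Chernoff bound, it is $O(nk\log^2n)$ except with probability $e^{-n}$. Summing over $j$ and adding the at most $nk$ covers gives the claim.
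\end{proof}

The lower bound of~\cite{DKMRV} concerns $p=1$. The following construction also handles sparse graphs.

\begin{theorem}\label{thm:lower}
Let $4\le k\le n$ and $p\ge100/n$. A seeker that sorts every poset of width at most $k$ on the random query graph with probability at least $2/3$ needs more than $nk/120$ queries.
\end{theorem}
\begin{proof}
Let $h=\lfloor k/2\rfloor$. Form $\lfloor n/2h\rfloor$ blocks, each entirely below the next, and put the leftover elements in a chain on top. A block consists of a lower and an upper antichain of size $h$, related by a fixed perfect matching. The other pairs between the two antichains are \emph{optional}. Each of them is made a relation independently with probability $1/2$. The width is at most $k$, and there are $N\ge n(h-1)/4\ge nk/20$ optional pairs. Because of the matching, the choices affect neither the relations nor the covers among non-optional pairs.

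Each optional pair is an edge with probability at least $1/2$. By Hoeffding's inequality, at least $N/3$ of them are edges except with probability $e^{-N/18}$. Given $G$, these edges are incomparable independently with probability $\delta=p/(1+p)\in[p/2,1/2]$. A seeker making at most $N/6$ queries must guess at least $N/6$ of them. As $n\ge100$, it succeeds with probability at most
\[
e^{-N/18}+(1-\delta)^{N/6}\le e^{-10/9}+e^{-5/3}<2/3 .
\]
Hence it succeeds with probability less than $2/3$ on some fixed poset.
\end{proof}

\section{The seeker strategy for arbitrary query graphs}\label{sec:general}

From now on $G$ is any query graph. A \emph{prediction} assigns one of the three possible answers to each edge. An \emph{error} is an edge whose predicted answer is wrong.

\subsection{Finding a prediction}

\begin{definition}[$k$-ordered]
Let $H\subseteq V\times V$ be a set of pairs $(u,x)$, with \emph{tail} $u$ and \emph{head}~$x$. Each pair is \emph{good} or \emph{bad}, and one query tells which. We call $H$ \emph{$k$-ordered} if the heads can be split into $k$ linearly ordered classes so that, for each tail and each class, the heads of its bad pairs precede the heads of its good pairs.
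\end{definition}

The seeker does not know the classes. Every subset of a $k$-ordered set is $k$-ordered.

\begin{lemma}\label{lem:halve}
Let $H$ be $k$-ordered with at most $w$ bad pairs, where $w\ge1$. Suppose that every head is in at most $d\le2n$ pairs, of which at most $d/4k$ are bad. With probability $1-O(\ell^{-3})$, the seeker can use $\tilde O(k^2(n+n^2/w))$ queries to find $H'\subseteq H$ that misses at most $w/16\ell$ bad pairs and has at most $d/2$ pairs at each head.
\end{lemma}
\begin{proof}
Put $\eta=w/64\ell$ and $\rho=4k^2n\ell^3/(d\eta)$. If $\rho\ge1$, then $|H|\le nd=\tilde O(k^2n^2/w)$, so we query all pairs and keep the bad ones. Otherwise, query a template that contains each pair independently with probability $\rho$. The heads of the bad pairs found are the \emph{pivots}; let $t$ be their number. Query all pairs at the pivots. The two steps have expected cost at most $\rho nd=\tilde O(k^2n^2/w)$ and $d\,\E t\le\rho wd=\tilde O(k^2n)$.

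An \emph{arrangement} splits the pivots into $k$ linearly ordered classes. There are at most $n^{2t}$ arrangements. Given one, let $r_i(u)$ be the rank in class $i$ of the first pivot $y$ for which $(u,y)$ is a good pair of $H$, or $\infty$ if there is none. At each head and for each $i$, the arrangement \emph{keeps} the $\lfloor d/2k\rfloor$ pairs whose tails have the largest $r_i$, or all pairs if there are fewer. Ties are broken by vertex number. So it keeps at most $d/2$ pairs per head. Its \emph{loss} is the number of bad pairs that it does not keep.

Consider the arrangement induced by the true classes. Let $x$ be a head in class $i$, and let $f(x)$ be its number of bad pairs. Call $(u,x)\in H$ \emph{free} if $u$ forms no good pair with a pivot at or before $x$ in that class. Every bad pair is free, and at $x$ the free pairs have larger $r_i$ than all others. Let $g(x)$ be the number of good free pairs at $x$. If $g(x)\le d/4k$, then all free pairs at $x$ are kept. So the loss is at most $(4k/d)\sum_xf(x)g(x)$.

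Fix a tail $u$ and a class, and let $x_1,x_2,\dots$ be the heads of the good pairs of $u$ in that class, in order. The pair $(u,x_a)$ is free with probability $(1-\rho)^{f(x_1)+\dots+f(x_a)}$, and
\[
\sum_af(x_a)(1-\rho)^{f(x_1)+\dots+f(x_a)}\le\sum_{m\ge1}(1-\rho)^m\le\frac1\rho .
\]
Thus the expected loss is at most $(4k/d)\cdot nk/\rho=\eta/\ell^3$. Except with probability $\ell^{-3}$, the true arrangement loses at most $\eta$.

Now query a second template with probability $q=\min\{1,6(t+1)\ln n/\eta\}$, and choose an arrangement that loses the fewest sampled bad pairs. The expected cost is $\tilde O(k^2n^2/w)$. If $q=1$, the chosen arrangement loses at most $\eta$. Otherwise, the true arrangement loses fewer than $2q\eta$ sampled pairs except with probability $e^{-q\eta/3}\le n^{-2}$. Also, all arrangements of loss above $4\eta$ lose more than $2q\eta$ sampled pairs except with probability $n^{2t}e^{-q\eta/2}\le n^{-3}$. So the chosen arrangement loses at most $4\eta=w/16\ell$, and we let $H'$ be the set it keeps.

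By Markov's inequality, the cost exceeds $\ell^3$ times its expectation with probability at most $\ell^{-3}$.
\end{proof}

\begin{lemma}\label{lem:container}
Let $H$ be $k$-ordered with at most $w$ bad pairs, where $w\ge1$. With probability $1-O(\ell^{-2})$, the seeker can use $\tilde O(k^2(n+n^2/w))$ queries to find a set $X$ of at most $16kw$ pairs that misses at most $w/16$ bad pairs.
\end{lemma}
\begin{proof}
Start with $d=2^{\ell-1}\ge n$. In each round, every head is in at most $d$ pairs of $H$. Query each pair with probability $q=\min\{1,100k\ln n/d\}$, which costs $O(nk\log n)$ queries except with probability $e^{-n}$. If a head shows more than $qd/8k$ bad pairs, move all its pairs from $H$ to $X$.

By the Chernoff bounds, with probability $1-O(1/n)$ we move every head with more than $d/4k$ bad pairs and no head with fewer than $d/16k$. So at least a $1/16k$ fraction of $X$ is bad. If $d<4k$, then no bad pair remains in $H$ and we stop. Otherwise we apply Lemma~\ref{lem:halve}, halve $d$ and repeat. There are at most $\ell$ rounds.
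\end{proof}

\begin{lemma}\label{lem:predict}
Let $w_0\ge1$. With probability $1-O(1/\ell)$, the seeker can use $\tilde O(k^2(n+n^2/w_0))$ queries to find a prediction with at most $w_0$ errors.
\end{lemma}
\begin{proof}
For each ordered pair $(u,x)$ of adjacent vertices, we keep a bit that predicts whether $u<x$. The pair is bad if its bit is wrong. Suppose that at most $w$ pairs are bad; initially $w=n^2$.

The elements of $C_i$ above $u$ form a final segment. So the pairs with bit~$1$ are $k$-ordered by the chains $C_i$, and the pairs with bit~$0$ are $k$-ordered by the reversed chains. Two applications of Lemma~\ref{lem:container} give a set $X$ of at most $32kw$ pairs that misses at most $w/8$ bad pairs.

Query each pair of $X$ with probability $\min\{1,20nk\ln n/w\}$. This costs $O(nk^2\log n)$ queries except with probability $e^{-n}$. Reset the bits in $X$ according to any poset of width at most $k$ that agrees with the answers. A poset that is wrong on more than $w/4$ pairs of $X$ agrees with them with probability at most $n^{-5nk}$. By Lemma~\ref{lem:count}, none does except with probability $n^{-nk}$. So at most $w/2$ pairs are now bad.

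After at most $2\ell$ such phases, at most $w_0$ bits are wrong. Predict each edge from its two bits, arbitrarily if both are~$1$.
\end{proof}

\subsection{Checking the prediction}

Fix a prediction with at most $w\le n$ errors, and an integer $K\ge2k$. The seeker maintains a set $A$ of \emph{settled} vertices and a set $F$ of \emph{recorded} errors whose true answers it has queried. Both sets are initially empty and only grow.

\begin{definition}[Certified arc]
An arc is \emph{certified} if both of its ends are in $A$ and its edge is either predicted to be comparable or recorded. In the rest of the paper, $\prec$ denotes the transitive closure of the certified arcs. A set is \emph{narrow} if it is contained in $A$ and has $\prec$-width at most~$K$.
\end{definition}

Subsets of a narrow set are narrow, and a narrow set stays narrow.

Each vertex $v$ runs a \emph{checker}, which goes through the neighbours predicted to lie below $v$ in a uniformly random order. It \emph{accepts} a neighbour $y$ if $y<v$. This is free if $y\prec y'$ for some $y'$ accepted earlier, and otherwise costs a query. The checker \emph{waits} whenever its set of accepted vertices is not narrow. When it has finished its list and is not waiting, $v$ is settled.

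An \emph{event} is the addition of one element to $A$ or $F$. Events are applied one at a time, and between events all checkers advance as far as they can. The seeker always knows $\prec$, because an edge inside $A$ that is predicted to be comparable has been resolved by the checker of its predicted upper end.

\begin{observation}\label{obs:wait}
\textup{(a)} Every arc from $V\setminus A$ into $A$ is an error.

\textup{(b)} Suppose that no further vertex can be settled, and let $u\notin A$. Without queries, the seeker can name a $\prec$-antichain of size $K+1$ that lies entirely below~$u$.
\end{observation}
\begin{proof}
The tail of a correctly predicted arc is accepted by the checker of its head, so it is settled before the head. This proves (a). For (b), the checker of $u$ is waiting. So it has accepted either the required antichain or an unsettled vertex $u'<u$. In the second case, continue from $u'$.
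\end{proof}

The next proof uses backwards analysis~\cite{Seidel}.

\begin{lemma}\label{lem:check}
With probability at least $1-2^{-n}$, the checkers make $O(nK\log n)$ queries. This holds even if the recorded errors are chosen with knowledge of the random orders.
\end{lemma}
\begin{proof}
At most $w$ queries concern rejected vertices. To bound the others, first fix a sequence of events and run the checkers against it. For a set $S$, let $\theta(S)\le\infty$ be the number of events after which $S$ is first narrow.

Consider one checker. Let $S$ be the first $j$ acceptable vertices in its order, and let $y$ be the last of them. The checker handles $y$ at time $\theta(S\setminus\{y\})$. It makes a query only in the following two cases.
\begin{itemize}
\item We have $\theta(S\setminus\{y\})<\theta(S)$. At the last time at which $S$ is not narrow, fix a witness for this: an unsettled vertex, or an antichain of size $K+1$. The set $S\setminus\{y\}$ is narrow at that time, so $y$ belongs to the witness.
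\item We have $\theta(S\setminus\{y\})=\theta(S)<\infty$, and $y$ is one of the at most $K$ $\prec$-maximal elements of $S$ at that time.
\end{itemize}
Given $S$ and the later part of the order, $y$ is uniform in $S$. So it costs a query with conditional probability at most $(2K+1)/j$. The checkers are independent, and hence the total number $X$ of these queries satisfies
\[
\E\,2^X\le\prod_{j=1}^n\Bigl(1+\frac{2K+1}j\Bigr)^{n}\le e^{n(2K+1)(1+\ln n)} .
\]
There are at most $n+w\le2n$ events, and so at most $(n^2+1)^{2n}$ sequences of events. Markov's inequality and a union bound over these sequences finish the proof.
\end{proof}

For width two, checkers can also handle the edges predicted to be incomparable.

\begin{theorem}\label{thm:two}
On every query graph, the seeker sorts posets of width at most two with $\tilde O(n)$ expected queries. The output is always correct.
\end{theorem}
\begin{proof}
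Apply Lemma~\ref{lem:predict} with $w_0=n$, and take $K=4$. Call an edge \emph{neutral} if it is predicted to be incomparable. Grow a forest of incomparable edges as follows. While an unrecorded neutral edge joins two components, query it, and either add it to the forest or record it.

Colour each component properly with two colours. Up to a swap, the colours agree with $C_1$ and $C_2$. So every unrecorded neutral edge between vertices of the same colour is an error; query and record it. All this costs at most $n+w$ queries. Let $N(u)$ be the set of vertices still joined to $u$ by an unrecorded neutral edge. It lies in the chain that does not contain~$u$.

Give each $u$ a second checker, with list $N(u)$. It accepts $y$ if $u\not<y$, and otherwise records the edge $uy$. Its rules for free acceptance and for waiting are the same as before. Free acceptance is valid because $\{y:u\not<y\}$ is a down-set. The proof of Lemma~\ref{lem:check} applies unchanged to these $2n$ checkers, so they make $O(n\log n)$ queries.

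Run all checkers until nothing changes. Call $x$ \emph{complete} if $x\in A$ and $y\prec x$ for all $y<x$. Suppose that $x$ is a minimal incomplete vertex. The vertices below $x$ form a narrow set, so the first checker of $x$ is not waiting and $x\in A$. Hence some cover $u<x$ is not certified. Its edge is neutral and unrecorded, so $x\in N(u)$.

Every vertex $y$ accepted by the second checker of $u$ is comparable to $x$ and satisfies $u\not<y$. Therefore $y<x$, and this checker is not waiting either. It has then reached $x$ and recorded $ux$, a contradiction. So $\prec$ equals~$<$.

Correctness did not depend on the quality of the prediction. Restarting whenever the query bound is exceeded gives the bound in expectation.
\end{proof}

\subsection{Collecting the remaining errors}

For larger width, the checkers can get stuck at a large $\prec$-antichain. We now describe how to find the errors responsible. Extend each $C_i$ to a maximal chain $\Pi_i$ of $P$. Consecutive elements of $\Pi_i$ form covers.

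\begin{definition}[Open, closed]
A vertex $u$ is \emph{$i$-open} if it lies on $\Pi_i$, has a successor $u^+$ there, and $u\prec u^+$ does not hold. Otherwise it is \emph{$i$-closed}.
\end{definition}

Since $\prec$ only grows, an $i$-closed vertex stays $i$-closed.

\begin{definition}[Obstruction, list, hit]
An \emph{obstruction} is an inclusion-minimal down-set $D$ of $(A,\prec)$ of $\prec$-width more than $k$. Its width is exactly $k+1$. Fix a $\prec$-antichain $z_0,\dots,z_k$ in $D$ and a partition of $D$ into $\prec$-chains $Y_0,\dots,Y_k$.

For $0\le a,b\le k$, the \emph{list} $\Lambda_{a,b}$ is built as follows. For each $u\in A$, take the highest $y\in Y_a$ with $y\preceq z_b$ such that $uy$ is an unrecorded edge predicted to be incomparable. If there is one, then $(u,y)$ is an \emph{entry} with \emph{tail} $u$. The entries are sorted by $y$, highest first, with ties broken by the number of $u$. An entry is a \emph{hit} if its two vertices are comparable in~$P$.
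\end{definition}

Every hit is an unrecorded error. The next lemma shows that a long unsuccessful search in the right list identifies many closed vertices.

\begin{lemma}\label{lem:target}
Suppose that no arc enters the obstruction $D$ from $V\setminus A$. Then there are an index $i$ and a list containing a hit with an $i$-open tail, such that every earlier entry of this list is a hit or has an $i$-closed tail.
\end{lemma}
\begin{proof}
Two of the vertices $z_0,\dots,z_k$ lie on the same $\Pi_i$, say $z_{b'}<z_b$. Walk down $\Pi_i$ from $z_b$ for as long as the predecessor $u$ of the current vertex $x$ satisfies $u\prec x$. Since $z_{b'}\not\prec z_b$, the walk stops before it reaches $z_{b'}$. It stops at an arc $(u,x)$ with $x\preceq z_b$ and $u$ $i$-open. We have $x\in D$, and therefore $u\in A$. The arc is not certified, so its edge is unrecorded and predicted to be incomparable.

Let $x\in Y_a$. Then $u$ has an entry $(u,y)$ in $\Lambda_{a,b}$ with $x\preceq y$, and this entry is a hit. An earlier entry $(u',y')$ satisfies $x\le y'\le z_b$. Suppose that it is not a hit. If $u'\notin\Pi_i$, then $u'$ is $i$-closed. If $u'\in\Pi_i$, then $x<u'<z_b$, because $u'$ is incomparable to $y'$. So the walk has passed $u'$, which is again $i$-closed.
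\end{proof}

The seeker knows neither the right list nor the index $i$, so it keeps many guesses. Let $c\le n$ be a positive integer and put $M=k(k+1)^2$.

\begin{definition}[Guess]
A \emph{guess} is a tuple $(U_1,\dots,U_k)$ of vertex sets. It is \emph{sound} if, for each $i$, every vertex of $U_i$ is $i$-closed.

At an obstruction, the guess \emph{proposes}, for each list and each $i$, the first $c$ entries whose tails are not in $U_i$, or all such entries if there are fewer. It \emph{fails} if it proposes no hit. For each list and each $i$ with exactly $c$ proposed entries, the guess has a \emph{child}, obtained by adding their tails to~$U_i$.
\end{definition}

A guess proposes at most $Mc$ entries and has at most $M$ children.

\begin{observation}\label{obs:sound}
If no arc enters $D$ from $V\setminus A$, then every sound guess that fails has a sound child.
\end{observation}
\begin{proof}
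Take the list, the index $i$ and the hit from Lemma~\ref{lem:target}. The tail of the hit is not in $U_i$, yet the hit is not proposed. So $c$ earlier entries are proposed. None of them is a hit, and hence their tails are $i$-closed.
\end{proof}

The seeker keeps one weighted collection of guesses for the whole run. Initially it contains only $(\emptyset,\dots,\emptyset)$, with weight~$1$. At the start, and after every recording, the seeker runs the checkers until no further vertex can be settled.

The remaining work is divided into \emph{episodes}. An episode starts with a $\prec$-antichain $Z$ of size $K+1$ and a set $W=\emptyset$ of \emph{discarded} vertices. To \emph{descend to} $u\notin A$ means to replace $Z$ by the antichain below $u$ from Observation~\ref{obs:wait}(b). While $Z$ has $\prec$-width more than $k$, the seeker chooses an obstruction $D$ inside the $\prec$-down-set generated by $Z$ and performs one \emph{iteration}. The iteration consists of the following steps, and it ends at the first step that succeeds.

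\begin{enumerate}[(1)]
\item If a recorded edge is an arc from some $u\notin A$ into $D$, descend to $u$.
\item Draw $2\ell$ guesses independently, with probability proportional to weight, and query their proposals. If there is a hit, record one.
\item For each $Y_a$, form a queue of the vertices $u\notin A\cup W$ that have a neighbour in $Y_a$. Pair each $u$ with its highest such neighbour, and sort the queue by this neighbour, highest first. Query the $k+1$ queues in turn, one pair at a time, until an arc $(u,x)$ into $D$ is found. If one is found, record it, add the vertices before $u$ in its queue to $W$, and descend to $u$.
\item Query all entries of all lists. Replace every failing guess by its children, giving each child a $1/2M$ fraction of its parent's weight. Record one hit.
\end{enumerate}

\begin{lemma}\label{lem:episode}
Step \textup{(4)} is reached only if no arc enters $D$ from $V\setminus A$. Every iteration that reaches step \textup{(2)} records a new error. Every episode ends, and there are at most $2kw/K$ episodes.
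\end{lemma}
\begin{proof}
We first show that no $u'\in W$ ever satisfies $u'\le z$ for some $z\in Z$. A descent along an arc $(u,x)$ puts the new $Z$ below $x$, and $x$ is at or below an element of the old $Z$. So the claim is preserved for vertices discarded earlier. A newly discarded $u'$ satisfies $u'\not<x'$ for some $x'\ge x$. Hence $u'\not<x$, and the claim holds for $u'$ too.

Consequently, if an arc $(u,x)$ enters $Y_a$ from $V\setminus A$, then $u\notin W$. As $u$ is below its highest neighbour in $Y_a$, step (3) succeeds. This proves the first statement, and Lemma~\ref{lem:target} then provides the hit in step~(4). The arc found in step (3) is an error by Observation~\ref{obs:wait}(a), and it is new because step (1) failed. This proves the second statement. Each descent strictly lowers the largest height in $P$ of an element of $Z$, so every episode ends.

Consider the last antichain $Z$ of an episode, and let $A_0$ be the settled set when $Z$ was chosen. At the end, $Z$ has $\prec$-width at most $k$, so it contains a chain $v_1\prec\dots\prec v_m$ with $m\ge K/k$. For each $r<m$, take a path of certified arcs from $v_r$ to $v_{r+1}$. These paths share no arc. Each contains an arc that was not certified when $Z$ was chosen, and the last such arc has its head in $A_0$. Had this arc been predicted correctly, its tail would have been in $A_0$ and it would have been certified already. So it is an error.

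Thus at least $m-1\ge K/2k$ errors become certified arcs during each episode. This happens at most once to each error.
\end{proof}

\begin{lemma}\label{lem:cost}
With probability at least $1-1/n$, the number of queries made in steps \textup{(2)--(4)} of all episodes is
\[
\tilde O\bigl(k^3wc+k^2nw/K+k^3n^2/c\bigr).
\]
\end{lemma}
\begin{proof}
At most $w$ iterations reach step (2), and each spends at most $2\ell Mc$ queries there.

A successful step (3) that discards $r$ vertices costs at most $(k+1)(r+1)$ queries. An episode discards at most $n$ vertices. By Lemma~\ref{lem:episode}, these steps cost $O(kw+k^2nw/K)$ in total.

An unsuccessful step (3) and the step (4) that follows it cost $O(k^2n)$ together. It remains to count the executions of step~(4). By Observation~\ref{obs:sound}, the collection always contains a sound guess. Passing to a child increases $\sum_i|U_i|\le nk$ by $c$, so this guess has weight at least $(2M)^{-nk/c}$.

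If the failing guesses hold less than half of the weight, then step (2) fails with probability at most $2^{-2\ell}\le n^{-2}$. With probability at least $1-1/n$, this happens in none of the at most $w\le n$ iterations concerned. Then every execution of step (4) multiplies the total weight by at most $3/4$. So there are $O((nk/c)\log(2M))$ executions.
\end{proof}

\begin{theorem}\label{thm:general}
On every query graph, the seeker sorts posets of width at most $k$ with $\tilde O(k^3n^{4/3})$ expected queries. The output is always correct.
\end{theorem}
\begin{proof}
Let $w=c=\lceil n^{2/3}\rceil$ and $K=2k\lceil n^{1/3}\rceil$. Obtain a prediction from Lemma~\ref{lem:predict} with $w_0=w$, using $\tilde O(k^2n^{4/3})$ queries, and start the checkers.

As long as $V$ is not narrow, there is a $\prec$-antichain of size $K+1$. This follows from Observation~\ref{obs:wait}(b) if $A\ne V$, and from the definition otherwise. Run an episode on it. Once $V$ is narrow, split it into $K$ $\prec$-chains and apply Lemma~\ref{lem:finish}(a). These are chains of $P$, so the output is correct.

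By Lemmas~\ref{lem:check} and~\ref{lem:finish}, the checkers and the final step use $\tilde O(kn^{4/3})$ queries. By Lemma~\ref{lem:cost}, the episodes use $\tilde O(k^3n^{4/3})$. All bounds hold together with probability $1-O(1/\ell)$. Restarting whenever their sum is exceeded gives the bound in expectation.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Nested template-graphs determine the query complexity of poset sorting on random query graphs up to logarithmic factors. On arbitrary query graphs, width two is almost as easy as a total order, and every fixed width can be handled with $\tilde O(n^{4/3})$ queries.

The main remaining question is whether $\tilde O(nk)$ queries suffice on every query graph; we do not know this even for $k=3$. Our strategy forgets its discarded vertices after each episode, and avoiding this seems the natural next step. For random query graphs, the logarithmic factors are also open. In particular, Jiang et al.~\cite{JWZZ} ask whether they can be made to depend on $np$ rather than $n$, as they do for total orders~\cite{KN}.

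\begin{thebibliography}{99}\small
\bibitem{BF} S. Behnezhad and S. Ferrante. Generalized sorting via four-cycles. arXiv:2611.06745, 2026.
\bibitem{BB} B. Bollob\'as and G. Brightwell. The structure of random graph orders. \emph{SIAM J. Discrete Math.} 10, 1997.
\bibitem{DM} M. Daliri and L. Mackey. Optimal generalized sorting. arXiv:2612.06291, 2026.
\bibitem{DKMRV} C. Daskalakis, R. M. Karp, E. Mossel, S. J. Riesenfeld and E. Verbin. Sorting and selection in posets. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{FT} U. Faigle and Gy. Tur\'an. Sorting and recognition problems for ordered sets. \emph{SIAM J. Comput.} 17, 1988.
\bibitem{HKK} Z. Huang, S. Kannan and S. Khanna. Algorithms for the generalized sorting problem. \emph{FOCS}, 2011.
\bibitem{JWZZ} S. H.-C. Jiang, W. Wang, Y. Zhang and Y. Zhang. Algorithms for the generalized poset sorting problem. \emph{ICALP}, 2024. arXiv:2304.01623.
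\bibitem{KPS} Khanna, Putterman and Song. Preprint on generalized sorting, 2026. Cited as reported in~\cite{DM}.
\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem{KN} W. Kuszmaul and S. Narayanan. Stochastic and worst-case generalized sorting revisited. \emph{FOCS}, 2021. arXiv:2111.07222.
\bibitem{LRT} O. Lachish, F. Reidl and C. Trehan. When you come at the king you best not miss. arXiv:2209.12082, 2022.
\bibitem{LW} N. Littlestone and M. K. Warmuth. The weighted majority algorithm. \emph{Inform. and Comput.} 108, 1994.
\bibitem{LRSZ} P. Lu, X. Ren, E. Sun and Y. Zhang. Generalized sorting with predictions. \emph{SOSA}, 2021. arXiv:2011.00172.
\bibitem{Poly} Optimal generalized sorting in polynomial time. arXiv:2612.27929, 2026.
\bibitem{Seidel} R. Seidel. Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}. Springer, 1993.
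\end{thebibliography}

\end{document}
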